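\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\FDR}{FDR}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator*{\avg}{avg}
\def\bx{\mathbf x}\def\tx{\widetilde{\mathbf x}}\def\by{\mathbf y}\def\bz{\mathbf z}
\def\bX{\mathbf X}\def\tX{\widetilde{\mathbf X}}\def\bI{\mathbf I}\def\bU{\mathbf U}\def\bM{\mathbf M}
\def\bc{\mathbf c}\def\be{\mathbf e}\def\bff{\mathbf f}\def\bu{\mathbf u}\def\bv{\mathbf v}\def\bg{\mathbf g}
\def\bbeta{\boldsymbol\beta}\def\bxi{\boldsymbol\xi}\def\cS{\mathcal S}\def\cR{\mathcal R}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{con}{Condition}
\newtheorem{defi}{Definition}
\newtheorem{res}{Result}
\newtheorem{proc}{Procedure}

\begin{document}
\title{SPAD: The Limits of Knockoffs Inference for General Covariate Distributions}
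\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Model-X knockoffs control the false discovery rate (FDR) for every feature statistic, but they make discoveries only if they differ from the original covariates. How to construct such knockoffs for a general known covariate distribution has been open since the framework was introduced. We settle this problem for smooth densities, up to logarithmic factors. Building on the idea of Fan, Lv, Sharifvaghefi and Uematsu of fixing a latent component and regenerating the remaining noise, we propose synthetic probabilistic factors decoupling (SPAD), which creates the latent component by randomization. With $n$ observations and $p$ covariates, SPAD controls the FDR up to a prescribed tolerance, uniformly over statistics. Its mean squared separation from the covariates is $(n\wedge p)^{-1/2}$ up to a logarithm. We show that this rate is optimal. There is a design whose log-density has Hessian arbitrarily close to $-\bI_p$ for which every row-wise generator with a substantially larger separation has worst-case FDR near one. For the same design, exact knockoffs have separation at most $p^{-2/3}$ up to logarithms. Consequently, knockoffs can require polynomially stronger signals than conditional randomization tests. For rotated independent components we also find the exact limit of the best attainable correlation.
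\end{abstract}

\textit{Running title}: SPAD

\section{Introduction}
Selecting relevant features with a guaranteed error rate is a basic task in large-scale data analysis. The knockoff filter \cite{BC} and its model-X version \cite{CFJL} compare each covariate with a synthetic control. When the covariate distribution is known, the FDR is controlled however feature importance is measured. Validity alone is easy to achieve, because the covariates are valid knockoffs of themselves. The real question is whether a known distribution always admits knockoffs that are valid \emph{and} far from the originals, and how to generate them.

The construction problem was raised in \cite{CFJL}, which treated Gaussian covariates and gave a general sequential recipe. Exact constructions followed for hidden Markov models \cite{SSC} and Bayesian networks \cite{GGZ}. The Metropolized sampler of \cite{BCJW} applies to any density. That paper also showed that a sampler which is exact for all densities needs exponentially many density evaluations in the number of coordinates it changes. Other work gives up exactness, using neural networks \cite{RSC} or conditionally independent approximations \cite{DLPR}. The effect of inexactness on the FDR was bounded in \cite{BCS}, and \cite{FGLX} showed that matching two moments can suffice for particular statistics. These works do not determine how far from the covariates a valid knockoff can be.

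A second line of work studies power. Strong correlations are known to harm fixed-X knockoffs \cite{LF} and Gaussian model-X knockoffs \cite{LR}, and a poor choice among valid generators can destroy power \cite{SJ}. These obstructions arise from second moments, and can be avoided for Gaussian designs with covariance close to the identity. One might therefore expect that for well-conditioned designs the only difficulty is computational. We show that this is false.

Our starting point is the IPAD method of \cite{IPAD}. For covariates following a factor model, it keeps the \emph{realization} of the common component, redraws the independent idiosyncratic errors, and is analyzed by comparison with an exactly exchangeable oracle. We use this idea in two directions, without assuming a factor model. For the construction, we create a latent variable given which the coordinates are nearly independent. For the limits, we use the converse: every exact knockoff splits the covariates into a common component and conditionally independent noise. Adding independent noise erases fine oscillations of a density. A density that has such oscillations therefore leaves little room for knockoffs.

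We make four contributions. First, we give a generator for every density with bounded log-Hessian, with a finite-sample FDR bound that holds for all statistics. Second, we prove that its separation is minimax optimal up to logarithms. This bound assumes only FDR control, not exchangeability, and exact knockoffs obey a polynomially stronger bound. Third, we identify the signal strength that knockoffs need in the worst case. Fourth, for rotated independent components we show that the best exact knockoff is asymptotically determined by the largest Gaussian component of the sources.

Section \ref{sec:method} sets up the problem and describes SPAD. Section \ref{sec:theory} states the main results, Section \ref{sec:ica} treats independent component designs, and Section \ref{sec:disc} records what remains open. All proofs are in the Appendix.

\section{Synthetic probabilistic factors decoupling}\label{sec:method}

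\subsection{Model setting}
We observe
\begin{equation}\label{model}
\by=\bX\bbeta+\boldsymbol\varepsilon,
\end{equation}
where the $n$ rows of $\bX$ are i.i.d.\ from a known law $P$ on $\R^p$, $p\ge2$, and $\boldsymbol\varepsilon\sim N(0,\bI_n)$ is independent of $\bX$. Let $\cS^0$ be the support of $\bbeta$. A selection $\widehat\cS$ has
\[
\FDR=\E\frac{|\widehat\cS\setminus\cS^0|}{|\widehat\cS|\vee1},\qquad
\text{Power}=\E\frac{|\widehat\cS\cap\cS^0|}{|\cS^0|}.
\]
Restricting attention to \eqref{model} strengthens our negative results. The FDR bound for SPAD holds, with the same proof, whenever each response depends on its row only through the coordinates in $\cS^0$.

\subsection{Review of the knockoffs framework}
\begin{defi}[Generators]\normalfont
A \emph{generator} $K$ is a Markov kernel that produces $\tx=(\widetilde X_j)\in\R^p$ from $\bx=(X_j)\sim P$. It may depend on $P$ and $n$. Let $Q$ be the law of $(\bx,\tx)$, and let $Q_T$ be the law after $X_j$ and $\widetilde X_j$ are swapped for all $j\in T$. The generator is \emph{exact} if $Q_T=Q$ for every $T\subset\{1,\dots,p\}$.
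\end{defi}

The matrix $\tX$ is obtained by applying $K$ independently to the rows of $\bX$, without using $\by$. A \emph{knockoff statistic} is a measurable map $W=W(\bX,\tX,\by)\in\R^p$ such that swapping the $j$th columns of $\bX$ and $\tX$ changes the sign of $W_j$ and leaves the other entries unchanged. At level $q\in(0,1)$ the filter selects $\widehat\cS=\{j:W_j\ge\tau\}$, where
\[
\tau=\tau(W)=\min\Big\{t\in\{|W_1|,\dots,|W_p|\}\setminus\{0\}:\ \frac{1+\#\{j:W_j\le-t\}}{\#\{j:W_j\ge t\}\vee1}\le q\Big\}
\]
and $\min\emptyset=\infty$.

\begin{res}[\cite{CFJL}]\label{res}
For an exact generator and any knockoff statistic, the filter has $\FDR\le q$.
\end{res}

We assess a generator by two numbers,
\[
\FDR^*(K)=\sup_{\bbeta,\,W}\FDR,\qquad
\Sep(K)=\frac1p\sum_{j=1}^p\E\big[(X_j-\widetilde X_j)^2\wedge1\big].
\]
The first expresses the promise that the analyst may use any statistic. The second is a truncated form of the usual correlation criterion: for exact knockoffs of a unit-variance covariate, $\E(X_j-\widetilde X_j)^2=2\{1-\mathrm{corr}(X_j,\widetilde X_j)\}$. Truncation prevents an inexact generator from scoring well through rare outliers. Our problem is to maximize $\Sep(K)$ subject to a bound on $\FDR^*(K)$.

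\subsection{SPAD}
Suppose first that $\bx=\bc+\be$, where $\be$ has independent entries and is independent of $\bc$. The oracle knockoff of \cite{IPAD} is $\bc$ plus a fresh copy of $\be$, and it is exact. A general density $e^{-V}$ comes with no such decomposition. We therefore introduce a synthetic factor $\bff=\bx+\delta\bg$, with $\bg\sim N(0,\bI_p)$ independent of $\bx$. Given $\bff$, the vector $\bx$ has density
\[
h_{\bff}(\bu)\propto\exp\{-V(\bu)-\|\bu-\bff\|_2^2/(2\delta^2)\}.
\]
If $\|\nabla^2V\|_2\le L$ and $L\delta^2\le1/2$, this density is strongly log-concave. Its mode $\bc=\bc(\bff)$ serves as the common component. Since $\nabla V(\bc)=(\bff-\bc)/\delta^2$,
\begin{equation}\label{tilt}
h_{\bff}\propto\pi_{\bff}\,e^{-R},\qquad \pi_{\bff}=N(\bc,\delta^2\bI_p),\qquad R(\bu)=V(\bu)-\nabla V(\bc)'\bu .
\end{equation}
Thus $R$ measures the departure from an exact factor model.

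\begin{proc}[SPAD]\normalfont
Choose a tolerance $\eta\in(0,1/100]$. With $c_1>0$ a sufficiently small absolute constant, set
\[
\delta^2=\frac{c_1\eta}{L\sqrt{n\wedge p}\,\log(np/\eta)}.
\]
\begin{enumerate}
\item[1)] (Synthetic factor) For each row $\bx$, draw $\bff=\bx+\delta\bg$.
\item[2)] (Regeneration of the noise) If $n\le p$, draw $\tx$ from $h_{\bff}$, independently of $\bx$ given $\bff$. If $n>p$, draw independent $\be,\be^*\sim N(0,\delta^2\bI_p)$. Put $\tx=\bc+\be$ with probability $1\wedge\exp\{R(\bx)-R(\bc+\be^*)-1\}$, and $\tx=\bx$ otherwise.
\item[3)] (Selection) Apply the filter with any knockoff statistic.
\end{enumerate}
\end{proc}

For $n\le p$ this is one step of the proximal sampler \cite{LST}. The thinning used for $n>p$ reverses the approximate rejection sampler of \cite{FYC}. Computation reduces to convex minimization or log-concave sampling with condition number at most $3$, for which polynomial-time algorithms are standard \cite{DCWY}. We analyze the ideal procedure. A total variation error of $\eta/n$ per row would add at most $\eta$ to the FDR.

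\section{Properties of SPAD and limits of knockoffs}\label{sec:theory}

\subsection{Technical conditions}
Throughout, $\ell=\log p$, and $\|\cdot\|_2$ is the Euclidean or spectral norm.

\begin{con}[Smooth design]\label{c1}\normalfont
$P$ has density $e^{-V}$, where $V\in C^2(\R^p)$ and $\|\nabla^2V\|_2\le L$ everywhere, for some $L\ge1$.
\end{con}

\begin{con}[Nearly Gaussian curvature]\label{c2}\normalfont
$P$ has mean zero and density $e^{-V}$, where $V\in C^2(\R^p)$ and $\|\nabla^2V-\bI_p\|_2\le\gamma$ everywhere, for some $\gamma\in(0,1/2]$.
\end{con}

Condition \ref{c1} requires neither log-concavity nor a graphical or factor structure. Condition \ref{c2} implies it with $L=2$. Under Condition \ref{c2}, the eigenvalues of the covariance matrix and the conditional variances of $X_j$ given the other covariates all lie in $[(1+\gamma)^{-1},(1-\gamma)^{-1}]$. So there is no collinearity, linear or nonlinear. A Gaussian law with such a covariance has exact knockoffs with separation bounded away from zero.

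\subsection{FDR control}
\begin{thm}[Validity and separation]\label{t1}
Under Condition \ref{c1}, for all $n$ and $p$, SPAD satisfies $\FDR^*\le q+3\eta$ and $\E[(X_j-\widetilde X_j)^2\wedge1]\ge\delta^2/4$ for every $j$.
\end{thm}

To show that no generator does much better, we first need to know what FDR control forces. Write $H_T^2=\int(\sqrt{dQ}-\sqrt{dQ_T})^2$.

\begin{lem}\label{l1}
Let $P$ be arbitrary and $r=\lceil1/q\rceil$. If $\FDR^*(K)\le\alpha<1$, then every set of $r$ features contains a nonempty subset $T$ with $H_T^2\le2n^{-1}\log\{2^r/(1-\alpha)\}$.
\end{lem}

\begin{thm}[Limits of all generators]\label{t2}
For every $\gamma\in(0,1/2]$ and $p\ge2$ there is a law $P^*$ satisfying Condition \ref{c2} for which the following hold.
\begin{enumerate}
\item[(a)] For every $n$, every generator with $\FDR^*(K)\le\alpha<1$ has
$\Sep(K)\le C\ell^{5/2}(n\wedge p)^{-1/2}$, where $C$ depends only on $(\gamma,q,\alpha)$.
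\item[(b)] Every exact generator has $\Sep(K)\le C\ell^{7/3}p^{-2/3}$, where $C$ depends only on $\gamma$.
\end{enumerate}
\end{thm}

The generator may know $P^*$ and use unlimited computation. Part (b) also covers exchangeable knockoff matrices with dependent rows, because each row of such a pair is exchangeable. Taking $\eta=\min\{(\alpha-q)/3,1/100\}$ in Theorem \ref{t1} gives the minimax rate.

\begin{cor}
Fix $q<\alpha<1$ and $\gamma\in(0,1/2]$. There are constants $c,C>0$ such that for all $n$ and $p$,
\[
\frac{c}{\sqrt{n\wedge p}\,\log(np)}\ \le\ \inf_P\ \sup_{K:\,\FDR^*(K)\le\alpha}\Sep(K)\ \le\ \frac{C(\log p)^{5/2}}{\sqrt{n\wedge p}},
\]
where $P$ ranges over the laws satisfying Condition \ref{c2}. The same is true for Condition \ref{c1} with any fixed $L>1$.
\end{cor}

\subsection{Power analysis}
Small separation translates into lost discoveries. Our benchmark is the conditional randomization test of \cite{CFJL}, which redraws one column from its conditional law given the others. Used at level $q/p$ for each feature, it controls the FDR at level $q$ with the same knowledge of $P$.

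\begin{thm}[Required signal strength]\label{t3}
Fix $\gamma$, $q$, $\alpha<1$ and an integer $s\ge1/q$. Let $\beta_j=b\in(0,1]$ on a set $\cS^0$ of size $s$, and let $p\to\infty$, with $n$ and $b$ depending on $p$. There is a constant $C$ such that:
\begin{enumerate}
\item[(a)] Under $P^*$, if $nb^2=o(\sqrt{n\wedge p}/\ell^{7/2})$, every generator with $\FDR^*\le\alpha$ and every statistic have power at most $\alpha+o(1)$, on average over $\cS^0$. For exact generators the average power is at most $q+o(1)$ whenever $nb^2=o(p^{2/3}/\ell^{10/3})$.
\item[(b)] Under Condition \ref{c2}, if $nb^2\ge C\sqrt{n\wedge p}\,\log^3(np)$, then SPAD with $L=2$, $\eta=1/\ell$ and $W=(\bX-\tX)'\by$ has power tending to one.
\item[(c)] Under Condition \ref{c2}, if $nb^2\ge C\ell$, conditional randomization tests at level $q/p$ with the statistics $\sum_i\partial_jV(\bx_i)y_i$ have power tending to one.
\end{enumerate}
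\end{thm}

For example, take $b=1$ and the design $P^*$. Randomization tests find all signals with $O(\log p)$ observations. Exact knockoffs need at least $p^{2/3}$ observations, up to logarithms, whatever statistic is used.

\section{Independent component designs}\label{sec:ica}
The law $P^*$ comes from a random construction, but the phenomenon also occurs in familiar models. Let $\bx=\bU\bz$, where $\bU$ is orthogonal and the entries of $\bz$ are i.i.d.\ from a fixed law $F$ with mean zero and variance one. The covariance is exactly $\bI_p$. Let $\sigma^2(F)$ be the supremum of all $v\ge0$ such that $F$ is the convolution of $N(0,v)$ with another law.

\begin{con}[Mixing rotation]\label{c3}\normalfont
The matrix with entries $U_{jk}^2-1/p$ has spectral norm $\theta_p\to0$.
\end{con}

Normalized Hadamard matrices, for instance, have $\theta_p=0$.

\begin{thm}[Gaussian component law]\label{t4}
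Under Condition \ref{c3},
\[
\lim_{p\to\infty}\ \inf_{K\ \mathrm{exact}}\ \frac1p\sum_{j=1}^p\mathrm{corr}(X_j,\widetilde X_j)=1-2\sigma^2(F).
\]
\end{thm}

The limit is approached by a factor construction that keeps a common component and reflects independent Gaussian noise. A Gaussian component of variance $v$ forces the characteristic function to satisfy $|\widehat F(t)|\le e^{-vt^2/2}$. Hence $\sigma^2(F)=0$ for the logistic, Laplace, Student and uniform laws. For these sources, \emph{every} exact knockoff has average correlation with the originals tending to one.

\section{Discussions}\label{sec:disc}
Over smooth designs, the best separation compatible with FDR control for all statistics is $(n\wedge p)^{-1/2}$ up to logarithms, and SPAD attains it. Structural assumptions, such as the factor model of \cite{IPAD}, thus do more than simplify sampling. Without them, well-separated knockoffs need not exist. The other way around the barrier is to commit to a particular statistic, as in \cite{FGLX}.

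Three points remain open. We have not found the sharp logarithmic factors. For exact generators we have not found the sharp exponent: redrawing one coordinate gives separation of order $p^{-1}$ under Condition \ref{c2}, whereas our upper bound is $p^{-2/3}$ up to logarithms. Finally, Theorem \ref{t2}(a) does not cover inexact generators that couple different rows. Our constants are not optimized, and we make no claim about numerical performance at moderate $p$.

\appendix
\begin{center}\textbf{\Large Appendix}\end{center}

\noindent Section \ref{A} proves the results of the main text. It relies on the key lemmas of Section \ref{B} and on the standard facts (F1)--(F5) of Section \ref{C}. Constants $c,C$ may change from line to line and depend only on the parameters held fixed in the relevant statement. We write $Z$ for a standard normal variable, $\mu_m=(\E Z_+^m)^{1/m}\in[1/3,\sqrt m]$, and $d_j=X_j-\widetilde X_j$.

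We use the following description of the orbit of a pair under swaps. Conditioning on such orbits also underlies \cite{BCS,SF}. Let $T_1,\dots,T_k$ be disjoint subsets of $\{1,\dots,p\}$, called \emph{blocks}. For $z=(\bx,\tx)$ and $\omega\in\{0,1\}^k$, let $z^\omega=(\bx^\omega,\tx^\omega)$ be obtained by swapping the blocks $T_i$ with $\omega_i=1$. The points $\bx^\omega$ form a \emph{box}, whose size is
\[
N(z)=\sum_{j\in T_1\cup\dots\cup T_k}\chi(d_j),\qquad \chi(d)=(d^2\wedge1)\,1\{|d|\le p^{1/6}\}.
\]
Note that $N(z^\omega)=N(z)\le p$. The symbol $\avg_\omega$ denotes the uniform average.

\section{Proofs of main results}\label{A}

\subsection{Proof of Theorem \ref{t1}}
By Lemma \ref{l4}(c), $\E(d_j^2\wedge1)\ge\E d_j^2-\E d_j^4\ge\delta^2/2-C\delta^4\ge\delta^2/4$. It remains to bound the FDR.

\textbf{Case 1: $n>p$.} The law $\pi_{\bff}$ is a product measure, so $\pi_{\bff}\otimes\pi_{\bff}$ is invariant under all swaps. So is any measure supported on $\{\bx=\tx\}$. Averaging Lemma \ref{l4}(b) over $\bff$ therefore gives $Q\le(1+\eta/n)Q^0$ for a swap-invariant probability law $Q^0$. Apply Result \ref{res} to the oracle experiment with rows from $Q^0$ and the same response model. This yields $\FDR\le(1+\eta/n)^nq\le q+3\eta$.

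\textbf{Case 2: $n\le p$.} Let $E_j$ be the sum over the $n$ rows of the variable $\Delta_j$ of Lemma \ref{l4}(a). Put $\lambda=\log(np/\eta)$, so that $L\delta^2=c_1\eta/(\sqrt n\lambda)$. Then $\E E_j\le Cc_1^2\eta^2\le\eta/2$, and (F5) gives
\[
\Pro(E_j>\eta)\le\exp\{-c\min(\lambda^2/c_1^2,\sqrt n\lambda/c_1)\}\le e^{-\lambda}\le\eta/p .
\]

We now use the leave-one-out argument of \cite{BCS}. Let $\tau_j$ be the threshold computed after replacing $W_j$ by $|W_j|$, and set
\[
G_j=\frac{1\{|W_j|\ge\tau_j\}}{1+\#\{i\ne j:W_i\le-\tau_j\}}.
\]
If $j\in\widehat\cS$, then $W_j>0$, $\tau_j=\tau$ and $1/|\widehat\cS|\le qG_j$. Swapping column $j$ leaves $G_j$ unchanged. For $j\notin\cS^0$, it multiplies the joint density of the synthetic factors and $(\bX,\tX,\by)$ by $e^{-E_j}$. Hence
\[
\E[G_j1\{W_j>0,E_j\le\eta\}]\le e^\eta\,\E[G_j1\{W_j<0\}],\qquad j\notin\cS^0 .
\]

Let $I=\{j:W_j\le-\tau_j\}$. For $j\in I$ and $t\le|W_j|$, the ratio that defines $\tau_j$ equals $\#\{i:W_i\le-t\}/(1+\#\{i:W_i\ge t\})$, which does not depend on $j$. So the thresholds $\tau_j$, $j\in I$, coincide, and $G_j\le1/|I|$ for $j\in I$. It follows that $\sum_jG_j1\{W_j<0\}\le1$. Altogether,
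\[
\FDR\le qe^\eta+\Pro(\max_jE_j>\eta)\le q+3\eta .\qquad\square
\]

\subsection{Proof of Lemma \ref{l1}}
Fix $J$ with $|J|=r$, and let $h=\min\{H_T^2:\emptyset\ne T\subset J\}$. We build a model and a statistic that try to select exactly $J$.

For a row $(\bx,\tx)$, let $\mathcal V$ be the finite set of $\bu\in\R^{J^c}$ with $u_j\in\{X_j,\widetilde X_j\}$ for all $j\notin J$. By Fubini's theorem there is $\bbeta^0\in\R^{J^c}$ such that, almost surely, $(\bu-\bx_{J^c})'\bbeta^0\ne0$ for all $\bu\in\mathcal V\setminus\{\bx_{J^c}\}$. Take $\bbeta_J=0$ and $\bbeta_{J^c}=t\bbeta^0$.

In row $i$, find the $\bu\in\mathcal V$ that minimizes $|y_i-t\bu'\bbeta^0|$, breaking ties lexicographically. Reorder the pairs outside $J$ so that $\bu$ comes first, and call the resulting row $\hat z_i$. This operation is invariant under swaps outside $J$ and commutes with swaps in $J$. As $t\to\infty$, all $\hat z_i$ equal the true rows $z_i$ with probability tending to one.

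Let $\varphi$ be the density of $Q$ with respect to $2^{-r}\sum_{T\subset J}Q_T$. For $T\subset J$, let $\mathcal L(T)$ be the product of the values of $\varphi$ at the rows $\hat z_i$ with $T$ swapped. If $\mathcal L$ has a unique maximizer $\widehat T$, put $W_j=-1$ on $\widehat T$, $W_j=1$ on $J\setminus\widehat T$, and $W_j=0$ outside $J$. Otherwise put $W=0$. This is a knockoff statistic.

When $\mathcal L$ is computed from the true rows, Markov's inequality gives, for $T\neq\emptyset$,
\[
\Pro\{\mathcal L(T)\ge\mathcal L(\emptyset)\}\le\E\sqrt{\mathcal L(T)/\mathcal L(\emptyset)}=(1-H_T^2/2)^n\le e^{-nh/2}.
\]
If $\widehat T=\emptyset$, the filter selects $J$, because $1/r\le q$, and every selection is false. Letting $t\to\infty$ gives $\alpha\ge1-2^re^{-nh/2}$. \hfill$\square$

\subsection{Proof of Theorem \ref{t2}}
Since $\Sep\le1$, we may assume that $p$ is large. Take $P^*$ from Lemma \ref{l2}.

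(a) Let $r=\lceil1/q\rceil$. Choose a maximal family of disjoint nonempty blocks that have size at most $r$ and satisfy the bound of Lemma \ref{l1}. By that lemma, fewer than $r$ features are left uncovered. Moreover $\sum_iH_{T_i}^2\le Cp/n$, so Lemma \ref{l3} gives
\[
\E N\le C\{p\ell^4(\ell+p/n)\}^{1/2}.
\]
For any event $A$ we have $\sqrt{Q(A)}\le\sqrt{Q_T(A)}+H_T$. Thus for $j\in T_i$, by (F1),
\begin{equation}\label{far}
\Pro(|d_j|>p^{1/6})\le3\Pro(|X_j|>p^{1/6}/2)+2H_{T_i}^2\le p^{-1}+2H_{T_i}^2 .
\end{equation}
Therefore $p\Sep(K)\le r+\E N+1+Cp/n$, which proves (a).

(b) Use the $p$ singleton blocks. Let $\rho$ be the smallest scale in $\cR$ with $a_\rho\rho\ge4\ell$, and put $m=\rho^2$. Then $\rho^2\le Cp^{1/3}\ell^{4/3}$. By exactness, each $\bx^\omega$ has law $P^*$. So Lemma \ref{l2}(a) gives
\[
\E\,\Psi_\rho(\bx)_+^m=\E\avg_\omega\Psi_\rho(\bx^\omega)_+^m
\ge(\mu_m-p^{-2})^m\,\Pro(N\ge80\rho^2\ell)\ge\tfrac12\mu_m^m\,\Pro(N\ge80\rho^2\ell).
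\]

In the other direction, let $\phi$ be the standard normal density and let $Y>0$ have density $y^m\phi(y)/\mu_m^m$. Then $Y^2$ is chi-squared with $m+1$ degrees of freedom, and Chernoff's bound gives $\Pro(Y\le\sqrt m/2)\le e^{-m/4}$. Since $\phi(y+a)\le\phi(y)e^{-ay}$,
\[
\E(Z-a_\rho)_+^m\le\mu_m^m\,\E e^{-a_\rho Y}\le\mu_m^m\big(e^{-a_\rho\rho/2}+e^{-m/4}\big)\le2p^{-2}\mu_m^m .
\]
Lemma \ref{l2}(b) now yields $\Pro(N\ge80\rho^2\ell)\le8/p$. Hence $\E N\le80\rho^2\ell+8$. Together with \eqref{far}, in which $H_{T_i}=0$, this proves (b). \hfill$\square$

\subsection{Proof of Theorem \ref{t3}}
(a) Let $M_{ij}$ be whichever of $X_{ij}$ and $\widetilde X_{ij}$ is smaller in absolute value, taking the larger number in case of a tie. The matrix $\bM$ is invariant under swaps. So for any knockoff statistic $W$ and fixed $\bbeta$, the map $W(\bX,\tX,\by+\bM\bbeta)$ is also a knockoff statistic. Under the global null $\by=\boldsymbol\varepsilon$, it leads to a nonempty selection with probability at most $\FDR^*(K)$.

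Given $(\bX,\tX)$, the laws of $\bX\bbeta+\boldsymbol\varepsilon$ and $\bM\bbeta+\boldsymbol\varepsilon$ are within $\|(\bX-\bM)\bbeta\|_2$ in total variation. Under \eqref{model} we therefore have
\[
\text{Power}\le\Pro(\widehat\cS\ne\emptyset)\le\FDR^*(K)+\E\|(\bX-\bM)\bbeta\|_2 .
\]
In each row, $|X_j-M_j|\le|d_j|\wedge2|X_j|$. Splitting at $|X_j|=4\sqrt\ell$ and using (F1) gives $\E(X_j-M_j)^2\le64\ell\,\E(d_j^2\wedge1)+1/p$ for large $p$. By the Cauchy--Schwarz inequality, the average power over $\cS^0$ is at most
\[
\FDR^*(K)+s\big\{nb^2\big(64\ell\Sep(K)+1/p\big)\big\}^{1/2}.
\]
Both claims follow from Theorem \ref{t2} and Result \ref{res}.

(b) We first show that, uniformly in $j$ and $k$,
\begin{equation}\label{cross}
\E d_jX_k=\vartheta\delta^2\,1\{j=k\}+o(\delta^2),
\end{equation}
where $\vartheta=1$ if $n\le p$ and $\vartheta=e^{-1}$ otherwise. If $n\le p$, the left side is $\E\,\mathrm{Cov}(X_j,X_k\mid\bff)$. By (F1), the conditional covariance matrix has eigenvalues between $(\delta^{-2}+L)^{-1}$ and $(\delta^{-2}-L)^{-1}$, which gives \eqref{cross}.

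If $n>p$, use Lemma \ref{l4}(b). The diagonal part contributes zero and $e^{-1}\pi_{\bff}\otimes\pi_{\bff}$ gives the main term. By Cauchy--Schwarz, $\nu_{\bff}$ contributes at most $C(np)^{-1/2}\delta(\|\bc\|_2+\delta)$. By (F1), $\E\|\bc\|_2\le\E\|\bx\|_2+\E\|\bx-\bc\|_2\le C\sqrt p$. So the error is $O(\delta/\sqrt n)=o(\delta^2)$.

Lemma \ref{l4}(c) and (F1) show that the summands of $W_j$ have $\psi_1$-norm at most $C\delta$. Our assumption makes $nb^2\delta^2/\ell$ at least a large constant, and in particular $n\ge\ell$. By (F5), with probability tending to one,
\[
\max_j|W_j-\E W_j|\le C\delta\sqrt{n\ell}\le\vartheta nb\delta^2/4 .
\]
With \eqref{cross} this gives $\min_{j\in\cS^0}W_j>\max_{j\notin\cS^0}|W_j|$. Since $1/s\le q$, the filter then selects all of $\cS^0$.

(c) Let $j\in\cS^0$ and $B_j=\sum_i\partial_jV(\bx_i)y_i$. Integration by parts gives $\E\partial_jV(\bx)=0$ and $\E B_j=nb$. By (F1) and Chebyshev's inequality, $B_j\ge nb/2$ and $\|\by\|_2^2\le Cn$ with probability tending to one.

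When column $j$ is redrawn, the variables $\partial_jV(\bx_i)$ are conditionally independent and centered. Each is a $2$-Lipschitz function of a variable whose negative log-density has second derivative at least $1/2$. By (F1), the one-sided randomization p-value is at most $\exp\{-B_j^2/(16\|\by\|_2^2)\}\le e^{-cnb^2}\le q/p$. \hfill$\square$

\subsection{Proof of Theorem \ref{t4}}
If $F$ has a Gaussian component of variance $v$, then $\bx=\bc+\be$ with $\be\sim N(0,v\bI_p)$ independent of $\bc$. The knockoff $\bc-\be$ is exact and has correlation $1-2v$. This proves the upper bound.

Conversely, take any sequence of exact generators, and put $\bc=(\bx+\tx)/2$ and $\be=(\bx-\tx)/2$. Then $\mathrm{corr}(X_j,\widetilde X_j)=1-2\E e_j^2$. If $\bxi$ is an independent vector of random signs, exactness shows that $\bc+\be\circ\bxi$ has law $P$, where $\circ$ is the entrywise product. So $\bz=\bU'(\bc+\be\circ\bxi)$ has i.i.d.\ entries with law $F$.

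Split each source into a bounded centered part and a part of small variance. This shows that the $X_j^2$, and hence the $e_j^2$, are uniformly integrable over $j$ and $p$. Fix $M$, and put $\bar e_j=e_j1\{|e_j|\le M\}$ and $v=p^{-1}\sum_j\bar e_j^2\le M^2$. It suffices to show that $\Pro\{v>\sigma^2(F)+a\}\to0$ for every $a>0$.

Let $G_k$ be the conditional law, given $(\bc,\be)$, of $z_k-\sum_jU_{jk}\bar e_j\xi_j$, and put $G=p^{-1}\sum_kG_k$. The vectors $\bar\be$ and $\be-\bar\be$ have disjoint supports, so
\[
\E(e^{itz_k}\mid\bc,\be)=\widehat G_k(t)\prod_j\cos(tU_{jk}\bar e_j).
\]
Write $v_k=\sum_jU_{jk}^2\bar e_j^2$. Condition \ref{c3} gives $p^{-1}\sum_k|v_k-v|\le\theta_pM^2$ and $\sum_jU_{jk}^4\le\theta_p^2+1/p$. We also have $|\cos u-e^{-u^2/2}|\le u^4$ and $\E|p^{-1}\sum_ke^{itz_k}-\widehat F(t)|^2\le1/p$. Hence
\[
\E\big|\widehat F(t)-\widehat G(t)e^{-vt^2/2}\big|\le p^{-1/2}+t^4M^4(\theta_p^2+1/p)+t^2\theta_pM^2\to0 .
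\]

Suppose that $\Pro\{v>\sigma^2(F)+a\}$ does not tend to zero. By dominated convergence, we can then choose realizations along a subsequence for which $v\to v_*>\sigma^2(F)$ and $\int|\widehat F(t)-\widehat G(t)e^{-vt^2/2}|e^{-|t|}dt\to0$. Thus $\widehat G$ converges locally in $L^1$ to $\widehat F(t)e^{v_*t^2/2}$, which is continuous and equals one at zero. The inequality $G(|x|\ge2/u)\le u^{-1}\int_{-u}^u(1-\widehat G)$ shows that these laws $G$ are tight. Any weak limit $G_*$ satisfies $F=G_**N(0,v_*)$, a contradiction. \hfill$\square$

\section{Some key lemmas and their proofs}\label{B}

\subsection{Lemma \ref{l2} and its proof}
Oscillating perturbations of a Gaussian were used as hard instances for Langevin sampling in \cite{Chewi}. We need oscillations on many scales that \emph{every} large box averages out. Let $\cR$ be the set of powers of two in $[p^{1/6},(p/(80\ell))^{1/2}]$, so that $|\cR|\le\ell$ for large $p$. With $c_0\in(0,1)$ a small absolute constant, put
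\[
a_\rho=\frac{c_0\gamma\rho^2}{\sqrt p\,\ell},\qquad\rho\in\cR .
\]

\begin{lem}\label{l2}
For all large $p$ there are a law $P^*$ satisfying Condition \ref{c2} and continuous functions $\Psi_\rho$, $\rho\in\cR$, with the following properties.
\begin{enumerate}
\item[(a)] Let $m,r\ge1$ be integers with $mr\le\rho^2$. For all families of disjoint blocks of size at most $r$, all $z$ with $N(z)\ge80\rho^2\ell$, and both signs,
\[
\Big|\big\{\avg_\omega(\pm\Psi_\rho(\bx^\omega))_+^m\big\}^{1/m}-\mu_m\Big|\le p^{-2}.
\]
\item[(b)] If $\bx\sim P^*$, then $\Pro\{\Psi_\rho(\bx)>-a_\rho/2\}\le2pe^{-a_\rho^2/8}$ and, for $m=\rho^2$, $\E\Psi_\rho(\bx)_+^m\le2p\,\E(Z-a_\rho)_+^m$.
\end{enumerate}
\end{lem}

\noindent\textit{Proof}. With i.i.d.\ standard normal coefficients $\zeta_{\rho,A}$, define
\[
\Psi_\rho(\bx)=\sum_{A\subset\{1,\dots,p\}}\zeta_{\rho,A}\prod_{j\in A}\sin\frac{x_j}\rho\prod_{j\notin A}\cos\frac{x_j}\rho,
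\qquad V_1=\sum_{\rho\in\cR}a_\rho\Psi_\rho .
\]
Let $P^*$ have density proportional to $\exp\{-\|\bx\|_2^2/2-V_1(\bx)\}$. We show that the required properties hold with positive probability. Translating $P^*$ and all the $\Psi_\rho$ together then makes the mean zero and preserves the other properties.

The $\Psi_\rho$ are independent centered Gaussian fields with unit variance. With $\bxi$ a vector of random signs, their covariances are
\[
\Gamma_\rho(\bx,\bu)=\prod_j\cos\frac{x_j-u_j}\rho=\E e^{i\bxi'(\bx-\bu)/\rho}.
\]
Since $0\le\cos t\le e^{-t^2/2}$ for $|t|\le1$ and $\rho\ge p^{1/6}$,
\begin{equation}\label{ker}
|\Gamma_\rho(\bx,\bu)|\le\exp\Big\{-\frac1{2\rho^2}\sum_j\chi(x_j-u_j)\Big\}.
\end{equation}

\textbf{Step 1: curvature.} For a unit vector $\bv$, the variable $\bv'\nabla^2\Psi_\rho(\bx)\bv$ has variance $\rho^{-4}\E(\bxi'\bv)^4\le3\rho^{-4}$. Its increment between $(\bx_1,\bv_1)$ and $(\bx_2,\bv_2)$ has variance
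\[
\rho^{-4}\,\E\big|(\bxi'\bv_1)^2e^{i\bxi'\bx_1/\rho}-(\bxi'\bv_2)^2e^{i\bxi'\bx_2/\rho}\big|^2
\le C\rho^{-4}\big(\|\bv_1-\bv_2\|_2^2+\|\bx_1-\bx_2\|_2^2\big),
\]
by Khintchine's inequality. Put $\varsigma^2=\sum_\rho a_\rho^2\rho^{-4}\le c_0^2\gamma^2/(p\ell)$. The Gaussian process $\bv'\nabla^2V_1(\bx)\bv$ then has standard deviation at most $C\varsigma$, and its canonical metric is at most $C\varsigma$ times the Euclidean one.

The periods $2\pi\rho$ divide one another, so we may restrict $\bx$ to $[0,2\pi\sqrt p]^p$. The covering number at canonical radius $u\varsigma$ is at most $(Cp/u)^{2p}$ for $u\le1$. By (F4),
\[
\E\sup_{\bx}\|\nabla^2V_1(\bx)\|_2\le C\varsigma\sqrt{p\ell}\le Cc_0\gamma,
\]
with $C$ absolute. For small $c_0$, the supremum is at most $\gamma$ with probability at least $0.9$.

\textbf{Step 2: one box.} Fix $\rho$, $m$, $r$, the blocks, the sign and $z$ as in (a). Let $\mathcal F$ be the $m$th root appearing in (a), viewed as a function of the vector $\zeta_\rho$. Put $w_i=\sum_{j\in T_i}\chi(d_j)\le r$ and $u_i=mw_i/(2\rho^2)\le1/2$. By \eqref{ker},
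\[
\avg_{\omega,\omega'}|\Gamma_\rho(\bx^\omega,\bx^{\omega'})|^m\le\prod_i\frac{1+e^{-u_i}}2\le\prod_ie^{-u_i/4}=e^{-mN/(8\rho^2)}\le p^{-10m}.
\]
Write $\Psi_\rho(\bx)=\langle\zeta_\rho,\psi(\bx)\rangle$, so that $\langle\psi(\bx),\psi(\bu)\rangle=\Gamma_\rho(\bx,\bu)$. If $t(\omega)$ has norm at most one in the dual of $L^m$, H\"older's inequality gives
\[
\big\|\avg_\omega t(\omega)\psi(\bx^\omega)\big\|_2^2=\avg_{\omega,\omega'}t(\omega)t(\omega')\Gamma_\rho(\bx^\omega,\bx^{\omega'})\le p^{-10}.
\]
By duality, $\mathcal F$ is $p^{-5}$-Lipschitz in $\zeta_\rho$. Since $\E\mathcal F^m=\mu_m^m$, Minkowski's inequality and (F1) give $|\E\mathcal F-\mu_m|\le Cp^{-5}\sqrt m$. Also by (F1),
\[
\Pro(|\mathcal F-\E\mathcal F|>p^{-3})\le2e^{-p^4/2}.
\]

\textbf{Step 3: all boxes.} With probability tending to one, $\|\zeta_\rho\|_2\le2^p$ for all $\rho$, and then $|\partial_j\Psi_\rho|\le2^p$ everywhere. The value of $\mathcal F$ depends on $z$ only modulo $2\pi\rho$. Divide this $2p$-dimensional torus into $e^{O(p^2)}$ cells of side at most $4^{-p}$. From each cell that contains the image of a point with $N\ge80\rho^2\ell$, choose one such point. Within a cell, $\mathcal F$ varies by at most $p2^{-p}$. There are $e^{O(p\ell)}$ choices of $\rho$, $m$, $r$, the blocks and the sign. A union bound with Step 2 proves (a) with probability tending to one.

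\textbf{Step 4: the fields under $P^*$.} Let $a^2=\sum_\rho a_\rho^2=O(p/\ell^4)$. For a function $f\ge0$ put
\[
I_\rho(f)=\int f(\Psi_\rho)\,e^{-V_1-a^2/2}\,dN(0,\bI_p),
\]
and let $I$ be its value at $f=1$. The $P^*$-mean of $f(\Psi_\rho)$ is $I_\rho(f)/I$. Over the random coefficients, Gaussian tilting gives $\E I_\rho(f)=\E f(Z-a_\rho)$. In particular $\E I=1$. For independent $\bg,\bg^*\sim N(0,\bI_p)$,
\[
\E I^2=\E\exp\Big\{\sum_\rho a_\rho^2\Gamma_\rho(\bg,\bg^*)\Big\}.
\]
The variables $\chi(g_j-g_j^*)\in[0,1]$ are i.i.d., with mean above $0.4$ for large $p$. So their sum exceeds $p/4$ except with probability $e^{-cp}$, and then $|\Gamma_\rho|\le p^{-10}$ by \eqref{ker}. Hence $\E I^2\le\exp(a^2p^{-10})+\exp(a^2-cp)\to1$, and $I\ge1/2$ with probability tending to one.

By Markov's inequality, the $2|\cR|$ integrals needed for (b) are all at most $p$ times their means with probability at least $1-2\ell/p$. Since $\Pro(Z>a_\rho/2)\le e^{-a_\rho^2/8}$, this proves (b). \hfill$\square$

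\subsection{Lemma \ref{l3} and its proof}
\begin{lem}\label{l3}
Let $p$ be large and $\bx\sim P^*$. For every generator and all disjoint blocks $T_1,\dots,T_k$ of size at most $\ell$,
\[
\E N^2\le C\gamma^{-2}p\,\ell^4\Big(\ell+\sum_{i=1}^kH_{T_i}^2\Big).
\]
\end{lem}

\noindent\textit{Proof}. Let $N_0=C_2\gamma^{-1}\sqrt p\,\ell^{5/2}$, with $C_2$ a large absolute constant. When $N(z)\ge N_0$, let $\rho=\rho(z)$ be the largest power of two with $80\rho^2\ell\le N(z)$. Then $\rho\in\cR$ and $\rho^2>N/(320\ell)$, so $a_\rho^2\ge150\ell$. Put $m(z)=\lfloor a_\rho^2/150\rfloor$. It satisfies
\begin{equation}\label{mz}
c\gamma^2N^2/(p\ell^4)\le m(z)\le\rho^2/\ell^3 .
\end{equation}
Define $f(z)=m(z)1\{\Psi_\rho(\bx)\le-a_\rho/2\}$. When $N(z)<N_0$, set $m(z)=f(z)=0$.

The true row almost always makes this indicator equal to one. Indeed, Lemma \ref{l2}(b) and a union bound over the scales with $a_\rho^2\ge150\ell$ give
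\[
\E m(z)\le\E f(z)+p\cdot\ell\cdot2p\,e^{-150\ell/8}\le\E f(z)+1 .
\]
In contrast, few vertices of the box do so. Both $\rho$ and $m$ are invariant under block swaps. By \eqref{mz}, Lemma \ref{l2}(a) applies when $N\ge N_0$, and $\mu_m+p^{-2}\le2\sqrt m\le a_\rho/(2e)$. By Markov's inequality, at most a fraction $e^{-m}$ of the $\omega$ satisfy $\Psi_\rho(\bx^\omega)\le-a_\rho/2$. Therefore $\avg_\omega e^{f(z^\omega)}\le2$ for every $z$.

Let $\bar Q$ be the average of the $2^k$ block swaps of $Q$, and let $\varphi=dQ/d\bar Q$. For $\bar Q$-almost every $z$ we have $\avg_\omega\varphi(z^\omega)=1$. So (F3) gives
\[
\avg_\omega\varphi(z^\omega)f(z^\omega)\le\log2+\frac12\sum_i\avg_\omega\Big\{\sqrt{\varphi(z^\omega)}-\sqrt{\varphi(z^{\omega\oplus i})}\Big\}^2,
\]
where $\omega\oplus i$ is $\omega$ with its $i$th bit flipped. Integrating against the swap-invariant law $\bar Q$ yields
\[
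\E f(z)\le\log2+\frac12\sum_iH_{T_i}^2 .
\]
By \eqref{mz}, $\E N^2\le N_0^2+C\gamma^{-2}p\ell^4\,\E m(z)$, and the lemma follows. \hfill$\square$

\subsection{Lemma \ref{l4} and its proof}
\begin{lem}\label{l4}
Under Condition \ref{c1}, one row of SPAD has the following properties.
\begin{enumerate}
\item[(a)] Let $n\le p$, and let $\Delta_j$ be the increase in $V(\bx)+V(\tx)$ caused by swapping coordinate $j$. This swap multiplies the density of $(\bff,\bx,\tx)$ by $e^{-\Delta_j}$. Moreover $\|\Delta_j\|_{\psi_1}\le CL\delta^2$ and $\E\Delta_j\le CL^2\delta^4$.
\item[(b)] Let $n>p$. Given $\bff$, the law of $(\bx,\tx)$ is $D_{\bff}+e^{-1}\pi_{\bff}\otimes\pi_{\bff}-\nu_{\bff}$. Here $D_{\bff}\ge0$ is supported on $\{\bx=\tx\}$, and $0\le\nu_{\bff}\le e^{-1}\pi_{\bff}\otimes\pi_{\bff}$ has total mass at most $\eta/(np)$.
\item[(c)] In both cases, $\|d_j\|_{\psi_2}\le C\delta$ and $\E d_j^2\ge\delta^2/2$.
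\end{enumerate}
\end{lem}

\noindent\textit{Proof}. (a) Given $\bff$, the pair has density $h_{\bff}(\bx)h_{\bff}(\tx)$, and the quadratic part of its exponent is unchanged by swaps. This gives the first claim, and also $\E e^{-\Delta_j}=1$. By Taylor's theorem,
\[
|\Delta_j|\le|d_j|\,|\partial_jV(\bx)-\partial_jV(\tx)|+Ld_j^2 .
\]
Given $\bff$, the vectors $\bx$ and $\tx$ are i.i.d., and $-\nabla^2\log h_{\bff}\succeq(2\delta^2)^{-1}\bI_p$. The function $\partial_jV$ is $L$-Lipschitz. By (F1), $\|d_j\|_{\psi_2}\le C\delta$ and $\|\partial_jV(\bx)-\partial_jV(\tx)\|_{\psi_2}\le CL\delta$. Hence $\|\Delta_j\|_{\psi_1}\le CL\delta^2$. As $L\delta^2\le c_1$ is small,
\[
\E\Delta_j=\E(e^{-\Delta_j}-1+\Delta_j)\le\E\Delta_j^2e^{|\Delta_j|}\le CL^2\delta^4 .
\]

(b) Condition on $\bff$. Subtract a constant from $R$ so that its $\pi_{\bff}$-mean is zero. Then $\kappa=\int e^{-R}d\pi_{\bff}\ge1$. Let $\bu,\bu^*$ be independent with law $\pi_{\bff}$. By \eqref{tilt}, the accepted part of the law of $(\bx,\tx)$ has density
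\[
\kappa^{-1}\,\E_{\bu^*}\min\{e^{-R(\bx)},e^{-R(\bu^*)-1}\}\le e^{-1}
\]
with respect to $\pi_{\bff}\otimes\pi_{\bff}$. Let $\nu_{\bff}$ be the deficit in this inequality. With $\lambda=\log(np/\eta)$, its mass is
\[
\kappa^{-1}\E\big(e^{-R(\bu^*)-1}-e^{-R(\bu)}\big)_+\le\E\big[e^{-R(\bu^*)-1}e^{\lambda\{R(\bu)-R(\bu^*)-1\}}\big]
=e^{-1-\lambda}\,\E e^{\lambda R(\bu)}\,\E e^{-(1+\lambda)R(\bu)}.
\]
We have $\|\nabla R(\bu)\|_2\le L\|\bu-\bc\|_2$. For $|t|\le2\lambda$ we also have $|t|L\delta^2\le2c_1/\sqrt p$. So (F2) gives
\[
\E e^{tR(\bu)}\le(1-\pi^2t^2L^2\delta^4/4)^{-p/2}\le e^{12c_1^2}\le e^{1/2}.
\]
The mass of $\nu_{\bff}$ is therefore at most $e^{-\lambda}=\eta/(np)$.

(c) For $n\le p$ the tail bound was proved in (a), and (F1) gives $\E d_j^2=2\E\,\mathrm{Var}(X_j\mid\bff)\ge2/(\delta^{-2}+L)\ge\delta^2$. For $n>p$, part (b) shows that the law of $d_j$ away from zero is dominated by $N(0,2\delta^2)$. By Cauchy--Schwarz, $\E d_j^2\ge2\delta^2/e-(12\delta^4\eta/e)^{1/2}\ge\delta^2/2$. \hfill$\square$

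\section{Standard inequalities}\label{C}
\begin{enumerate}
\item[(F1)] Let $\bx\in\R^k$ have density $e^{-\Phi}$ with $A\bI\preceq\nabla^2\Phi\preceq B\bI$ and $A>0$. For $1$-Lipschitz $f$, we have $\E e^{t(f-\E f)}\le e^{t^2/(2A)}$ \cite{BGL}. The Cram\'er--Rao and Brascamp--Lieb inequalities give $B^{-1}\bI\preceq\mathrm{Cov}(\bx)\preceq A^{-1}\bI$. For the mode $\bc$, the identity $\E\nabla\Phi(\bx)'(\bx-\bc)=k$ gives $\E\|\bx-\bc\|_2^2\le k/A$.

\item[(F2)] (Maurey--Pisier \cite{Pis}.) For standard Gaussian $\bg$ and integrable $f\in C^1$,
\[
\E e^{f(\bg)-\E f(\bg)}\le\E\exp\{\pi^2\|\nabla f(\bg)\|_2^2/8\}.
\]

\item[(F3)] (Entropy duality and Gross's inequality \cite{BLM}.) If $\varphi\ge0$ on $\{0,1\}^k$ has average one, then for every $f$,
\[
\avg\varphi f-\log\avg e^f\le\avg\varphi\log\varphi\le\frac12\sum_i\avg_\omega\big\{\sqrt{\varphi(\omega)}-\sqrt{\varphi(\omega\oplus i)}\big\}^2 .
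\]

\item[(F4)] (Dudley \cite{Ver}.) A centered separable Gaussian process $(Y_t)$, with covering numbers $\mathcal N(u)$ in its canonical metric, satisfies $\E\sup_t|Y_t|\le\E|Y_{t_0}|+C\int_0^\infty\sqrt{\log\mathcal N(u)}\,du$ for any $t_0$.

\item[(F5)] (Bernstein \cite{Ver}.) The sub-exponential and sub-Gaussian norms satisfy $\|Y_1Y_2\|_{\psi_1}\le\|Y_1\|_{\psi_2}\|Y_2\|_{\psi_2}$. If $Y_1,\dots,Y_n$ are independent with $\|Y_i\|_{\psi_1}\le a$, then for $t>0$,
\[
\Pro\Big\{\sum_i(Y_i-\E Y_i)>t\Big\}\le\exp\big\{-c\min\big(t^2/(na^2),\,t/a\big)\big\}.
\]
\end{enumerate}

\end{document}
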